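\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\acc}{acc}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Lonely Runner spectra are not determined by codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cS_k(n)$ be the set of $L^\infty$-distances from $(1/2,\ldots,1/2)$ to the $k$-dimensional proper subtori of $(\R/\Z)^n$. Giri and Kravitz conjectured that the set of accumulation points of the Lonely Runner spectrum $\cS_1(n)$ is $\cS_1(n-1)$, and this is known for $n\leq 4$. We show that the conjecture is false for every $n\geq 5$. They also asked whether $\cS_k(n)$ depends only on the codimension $r=n-k$. We show that it does not for any $r\geq 3$: the sets $\cS_k(r+k)$ grow at the first step, and they keep growing until $k$ is at least $r-4$. On the other hand, they are independent of $k$ once $k$ exceeds a polynomial in $r$.
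\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lonely runners and their spectra}

Write $\T:=\R/\Z$, and let $\|x\|$ be the distance from $x$ to the nearest integer. The \emph{maximum loneliness} of nonzero integer speeds $v_1,\ldots,v_n$ is
$$\ML(v_1,\ldots,v_n):=\max_{t\in\R}\min_{i}\|tv_i\|.$$
The Lonely Runner Conjecture of Wills \cite{wills} and Cusick \cite{cusick} says that this is never less than $1/(n+1)$. Kravitz \cite{kravitz} began the study of the full set of values of $\ML$. The values below $1/n$ have since received much attention \cite{fansun,JK,cordella,YGKB}.

We use the geometric language of Giri and Kravitz \cite{GK}. For a closed subgroup $U\subseteq\T^n$, put
$$\ML(U):=\max_{x\in U}\min_i\|x_i\|\quad\text{and}\quad D(U):=1/2-\ML(U),$$
so that $D(U)$ is the $L^\infty$-distance from $U$ to $(1/2,\ldots,1/2)$. Call $U$ \emph{proper} if $\ML(U)>0$. A \emph{subtorus} is a connected closed subgroup. Let $\cS_k(n)$ be the set of values of $D$ on the $k$-dimensional proper subtori of $\T^n$, and let $\cS_k^*(n)$ be the corresponding set for closed subgroups. A tuple of speeds spans a $1$-dimensional subtorus with the same maximum loneliness, and $\cS(n):=\cS_1(n)$ is the \emph{$n$-th Lonely Runner spectrum}.

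\subsection{Accumulation points}

Write $\acc(\cS)$ for the set of accumulation points of $\cS$. The main theorem of \cite{GK} shows that the spectra accumulate only from above, that $\acc(\cS_k(n))\subseteq\cS_{k+1}(n)$, and that
\begin{equation}\label{eq:chain}
\cS(n-1)\subseteq\acc(\cS(n))\subseteq\cS_2(n)\subseteq\cS_2^*(n).
\end{equation}
(The first inclusion goes back to \cite{kravitz}.) It also shows that $\cS^*_k(n)$ depends only on $n-k$. Giri and Kravitz expected subtori to behave in the same way.

\begin{conjecture}[\cite{GK}, Conjecture 1.5]\label{conj}
For all $n\geq 2$, we have $\acc(\cS(n))=\cS(n-1)$.
\end{conjecture}

\begin{problem}[\cite{GK}, Problem 1.6]\label{prob}
Does $\cS_k(n)$, for $k\geq 1$, depend only on the codimension $n-k$?
\end{problem}

They gave an affirmative answer to Problem~\ref{prob} in codimension at most $1$, which proves Conjecture~\ref{conj} for $n\leq 3$. The strongest result since then is due to Yi, Gill, Kim, and Bu \cite{YGKB}. They proved that $\cS_{n-2}(n)=\cS(3)$ for all $n\geq3$, which gives Conjecture~\ref{conj} for $n=4$, and they determined $\cS(3)$ explicitly. They point out that their proof does not extend to $2$-dimensional subtori of $\T^5$. In a related direction, Jain and Kravitz \cite{JK} (for $k=1$) and Trakulthongchai \cite{trak} (for all $k$) described the values of $D$ on the $k$-dimensional subtori of a fixed $(k+1)$-dimensional subtorus in terms of finitely many arithmetic progressions.

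\subsection{Main results}

We settle all of the remaining cases of Conjecture~\ref{conj}.

\begin{theorem}\label{thm:main}
For every $n\geq 5$, the set $\acc(\cS(n))\setminus\cS(n-1)$ is infinite.
\end{theorem}

Together with \cite{GK,YGKB}, this gives
$$\acc(\cS(n))=\cS(n-1)\quad\text{if and only if}\quad n\leq 4.$$
By \eqref{eq:chain}, it also shows that $\cS_2(r+2)\neq\cS_1(r+1)$ for every $r\geq3$. So Problem~\ref{prob} has an affirmative answer exactly in codimension at most $2$.

The same failure occurs for subtori of every dimension. In particular, the equality $\acc(\cS_k(n))=\cS_k(n-1)$ suggested in \cite[Section 5]{GK} does not hold in general for any $k$.

\begin{theorem}\label{thm:higher}
For all $k\geq 1$ and $n\geq 2k+6$, the set $\acc(\cS_k(n))\setminus\cS_k(n-1)$ is infinite. Hence so is $\cS_{k+1}(n)\setminus\cS_k(n-1)$.
\end{theorem}

Replacing $U$ by $U\times\T$ shows that, in each codimension $r$,
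\begin{equation}\label{eq:tower}
\cS_1(r+1)\subseteq\cS_2(r+2)\subseteq\cS_3(r+3)\subseteq\cdots.
\end{equation}
Theorem~\ref{thm:higher} says that the first $r-5$ of these inclusions are strict. Our last result says that only polynomially many of them can be strict, so a corrected version of Problem~\ref{prob} does have an affirmative answer.

\begin{theorem}\label{thm:stable}
There is an absolute constant $C$ such that, for each $r\geq1$, the set $\cS_k(r+k)$ is the same for all $k\geq Cr^4\log(r+1)$.
\end{theorem}

None of the proofs uses a computer or any case of the Lonely Runner Conjecture.

\subsection{Strategy}

The difficulty in Theorem~\ref{thm:main} is to show that a given number is \emph{not} the maximum loneliness of any $n-1$ speeds. We build fractions $1/2>\alpha_1>\alpha_2>\cdots$, each extremely close to the previous one, for which we can control all of the subtori of codimension $r$ with maximum loneliness $\alpha_r$.

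Near an optimal point, such a subtorus is governed by a single linear relation. Its coefficients are nonnegative and sum to the denominator of $\alpha_r$. If $\alpha_r=p/N$ and $\alpha_{r+1}=p'/N'$, then a multiple of $pN'-Np'$ must factor as $cG$, where $c+G<N$ and $c$ is a sum of some of these coefficients. By choosing $pN'-Np'$ to have only one such factorization, we can prescribe one coefficient at each step. Finally, a subtorus is connected, so its coefficients have no common factor. We arrange that two further coefficients always share a factor with the prescribed ones, while three further coefficients need not.

Our local analysis is in the spirit of \cite{JK,trak}. In codimension $2$, the product $cG$ and the inequality $c+G<N$ are already visible in the formula for $\cS(3)$ in \cite{YGKB}.

\subsection{Organization of the paper}

Section~\ref{sec:rigid} introduces rigid values, and Section~\ref{sec:next} shows how to pass from one codimension to the next. Section~\ref{sec:iterate} iterates this step, Section~\ref{sec:start} supplies two starting points for the iteration, and Section~\ref{sec:together} deduces Theorems~\ref{thm:main} and~\ref{thm:higher}. Section~\ref{sec:stable}, which is independent of the others, proves Theorem~\ref{thm:stable}. Section~\ref{sec:remarks} lists what remains open.

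\section{Rigid values}\label{sec:rigid}

It will be more convenient to work with $\ML$ than with $D$. A \emph{maximizer} of $U$ is a point $x\in U$ with $\min_i\|x_i\|=\ML(U)$. We begin with a compactness statement from \cite[proof of Lemma 6.1]{GK}, for which we include a short argument.

\begin{lemma}\label{lem:limit}
Every sequence of subtori of $\T^m$ has a subsequence that is contained in a subtorus $U$ and converges to $U$ in the Hausdorff metric.
\end{lemma}

\begin{proof}
Pass to a subsequence such that each character in $\Z^m$ annihilates either finitely many terms or all but finitely many terms. The characters of the second kind form a saturated lattice, whose annihilator $U$ is a subtorus. Since this lattice is finitely generated, all but finitely many terms lie in $U$. The Fourier coefficients of their Haar measures converge to those of the Haar measure of $U$, so the terms become dense in $U$.
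\end{proof}

Let $\alpha=p/N\in(0,1/2)$ be in lowest terms. Note that $1-2\alpha\geq 1/N$.

\begin{definition}
Let $U\subseteq\T^m$ be a subtorus of codimension $r\geq1$ with $\ML(U)=\alpha$, and put $f:=m-r+1$. A maximizer $x$ of $U$ is \emph{standard}, with \emph{weight vector} $v\in\Z_{\geq0}^f$, if $\sum_i v_i=N$ and the following hold after the coordinates are permuted and some of them are negated:
\begin{itemize}
\item We have $U=\{(t,\phi(t)):t\in\T^f,\ v\cdot t=0\}$, where $\phi:\T^f\to\T^{r-1}$ is a homomorphism that depends only on the coordinates $t_i$ with $v_i>0$.
\item We have $x_i=\alpha$ whenever $v_i>0$, and $\|x_i\|>\alpha$ for all $i>f$.
\end{itemize}
\end{definition}

Since $U$ is connected, \emph{every weight vector is primitive}. The weight vector is determined by $U$ and $x$ up to order. Indeed, the zero weights correspond to the coordinate circles contained in $U$. The positive weights correspond to the other coordinates with $\|x_i\|=\alpha$, and these coordinates satisfy only one primitive relation on $U$, up to sign.

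\begin{definition}
The value $\alpha$ is \emph{$r$-rigid in $\T^m$} if every subtorus $U\subseteq \T^m$ of codimension at most $r$ with $\ML(U)=\alpha$ has codimension exactly $r$ and has only standard maximizers. In this case $\cW(\alpha)$ denotes the (possibly empty) set of weight vectors that arise, in all orders.

A \emph{model} for $\alpha$ is a subtorus $U$, of a torus of any dimension, such that $\ML(U)=\alpha$ and the only maximizers of $U$ are $\pm x$, where $x$ is standard and has all weights positive.
\end{definition}

We will use rigidity in $\T^{n-1}$ to exclude values from spectra, and we will use models in $\T^n$ to produce accumulation points.

\begin{lemma}\label{lem:first}
Let $N\geq3$ be odd. Then $\alpha=(N-1)/(2N)$ is $1$-rigid in every $\T^m$. Every primitive vector of positive integers with sum $N$ is the weight vector of a model for $\alpha$ of codimension $1$.
\end{lemma}

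\begin{proof}
We have $\ML(\T^m)=1/2$. After some coordinates are negated, a subtorus of codimension $1$ has the form $\{v\cdot t=0\}$ with $v\geq0$ primitive. Put $h:=\sum_i v_i$. On the cube $[\gamma,1-\gamma]^m$, the form $v\cdot t$ ranges over $[\gamma h,(1-\gamma)h]$. So the maximum loneliness is $1/2$ if $h$ is even and $(h-1)/(2h)$ if $h$ is odd. When $h=N$, the only integers in $[\alpha N,(1-\alpha)N]$ are the two endpoints. Thus the coordinates of a maximizer on the support of $v$ either all equal $\alpha$ or all equal $1-\alpha$.
\end{proof}

We next describe $U$ near a standard maximizer $x$. For $\eta>0$, define the polytope
$$P_\eta:=\{t\in\R^f:\ v\cdot t=p,\quad t_i\geq\alpha-\eta\text{ for all }i,\quad t_i\leq1-\alpha+\eta\text{ if }v_i=0\}.$$
On $P_\eta$, the coordinates of positive weight are within $N\eta$ of $\alpha$. So if $\eta$ is small in terms of $U$, then each $t\in P_\eta$ gives a point $(t,\phi(t))$ of $U$ whose coordinates all have norm at least $\alpha-\eta$. Conversely, every such point of $U$ in a fixed small neighborhood of $x$ arises in this way.

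Let $b\in\Z^f$, and suppose that $b_i\leq0$ whenever $v_i=0$. Put $B:=\sum_ib_i$ and $\mu:=\sum_{v_i=0}|b_i|$. Let $\rho_+$ and $\rho_-$ be the largest and smallest of the ratios $b_i/v_i$ with $v_i>0$. Since $P_\eta$ is the product of a simplex and a box, we see that $I_\eta:=\{b\cdot t:t\in P_\eta\}$ is an interval with
\begin{equation}\label{eq:interval}
\max I_\eta=(\alpha-\eta)B+N\eta\rho_+\quad\text{and}\quad |I_\eta|=N\eta(\rho_+-\rho_-)+\mu(1-2\alpha+2\eta).
\end{equation}

\section{Passing to the next codimension}\label{sec:next}

Throughout this section, $\alpha=p/N$ is $r$-rigid in $\T^m$, and $c,G$ are positive integers with $c+G<N$. Put
$$Q:=cG\quad\text{and}\quad\sigma:=N-c-G.$$

\begin{definition}
The pair $(c,G)$ is \emph{forcing} for $\alpha$ if the following hold:
\begin{itemize}
\item If $\tilde c,\tilde G$ are positive integers with $\tilde c+\tilde G<N$ and $Q\mid\tilde c\tilde G$, then $\{\tilde c,\tilde G\}=\{c,G\}$.
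\item Either $G=c$, or $G$ is not an entry of any vector in $\cW(\alpha)$.
\end{itemize}
\end{definition}

Fix integers $p^*,N^*$ with $pN^*-Np^*=1$. For a large integer $\beta$ coprime to $Q$, define
$$p':=\beta p+Qp^*,\qquad N':=\beta N+QN^*,\qquad\alpha':=p'/N'.$$
Then
\begin{equation}\label{eq:det}
pN'-Np'=Q\quad\text{and}\quad N^*p'-p^*N'=\beta.
\end{equation}
So $p'/N'$ is in lowest terms, and $\eta:=\alpha-\alpha'$ equals $Q/(NN')$. Asymptotic notation refers to the limit $\beta\to\infty$ with everything else fixed.

Given vectors $w,w'$ of the same length, with sums $N-c$ and $N'$, we define their \emph{excesses} by
$$e_i:=w_i-Gw_i'/N'.$$
The excesses sum to $\sigma$.

\subsection{All subtori with the new value}
The next lemma is the heart of the argument.

\begin{lemma}\label{lem:descent}
Suppose that $(c,G)$ is forcing and that $\beta$ is sufficiently large. Then $\alpha'$ is $(r+1)$-rigid in $\T^m$. Moreover, every $w'\in\cW(\alpha')$ has a \emph{parent}, that is, a vector $(c,w)\in\cW(\alpha)$ such that $w_i'\equiv\beta w_i\pmod c$ for all $i$ and one of the following holds:
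\begin{enumerate}[(a)]
\item $e_i\geq0$ for all $i$;
\item $e_i\geq w_i/N-QN/N'$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the conclusion fails for infinitely many $\beta$. For each of them, choose a subtorus $T$ of codimension at most $r+1$ with $\ML(T)=\alpha'$, and a maximizer $x'$ of $T$, that witness the failure. By Lemma~\ref{lem:limit}, we may assume that the $T$'s lie in a fixed subtorus $U$ and converge to it, and that the $x'$'s converge to a point $x$. Then $\ML(U)=\alpha$, the point $x$ is a maximizer of $U$, and $T\neq U$. By rigidity, $U$ has codimension $r$, each $T$ has codimension $r+1$, and $x$ is standard, say with weight vector $v$. We now take $\beta$ large in this sequence, and we show that $T$ and $x'$ satisfy the conclusion after all.

The subtorus $T$ is cut out of $U$ by an equation $b\cdot t=0$, where $v,b$ form a basis of a saturated lattice in $\Z^f$. Equivalently, the vectors $(b_i,v_i)$ generate $\Z^2$. The point $x'$ comes from some $t\in P_\eta$, and $z:=b\cdot t$ is an integer in the interval $b\cdot P_\eta$. This interval has no integer in its interior, since otherwise we could decrease $\eta$ slightly and find that $\ML(T)>\alpha'$. Replacing $b$ by $-b$ if necessary, and then negating the coordinates of weight zero with $b_i>0$, we may assume that \eqref{eq:interval} applies and that
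$$z=\max I_\eta\quad\text{and}\quad|I_\eta|\leq1.$$
In particular, $\mu\leq N$.

Let $J$ be the set of indices with $v_i>0$ and $b_i/v_i=\rho_+$. Put
$$\tilde c:=\sum_{i\in J}v_i,\qquad\tilde\beta:=\sum_{i\in J}b_i,\qquad\tilde v:=\tilde\beta v-\tilde cb.$$
Then $\tilde v\geq0$, and $\tilde v_i=0$ exactly when $i\in J$ or $v_i=b_i=0$. Also put
$$\tilde N:=\sum_i\tilde v_i=\tilde\beta N-\tilde cB>0,\qquad\tilde p:=\tilde\beta p-\tilde cz,\qquad\tilde G:=Nz-pB.$$
Since $N\eta=p-N\alpha'$, the equation $z=\alpha'B+N\eta\tilde\beta/\tilde c$ rearranges to $\alpha'=\tilde p/\tilde N$. So $(\tilde p,\tilde N)=\lambda(p',N')$ for a positive integer $\lambda$, and
\begin{equation}\label{eq:factor}
\tilde c\tilde G=p\tilde N-N\tilde p=N\tilde N\eta=\lambda Q.
\end{equation}
In particular, $\tilde G>0$.

We claim that $\tilde c+\tilde G<N$. If $v_i>0$, then $\tilde v_i=\tilde cv_i(\rho_+-b_i/v_i)$. So \eqref{eq:factor} and \eqref{eq:interval} give
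\begin{equation}\label{eq:slope}
\tilde G\tilde v_i/\tilde N\leq v_iN\eta(\rho_+-\rho_-)\leq v_i(1-\mu/N).
\end{equation}
Summing over the indices $i\notin J$ with $v_i>0$, we obtain
$$\tilde G(1-\tilde c\mu/\tilde N)\leq(N-\tilde c)(1-\mu/N).$$
We may assume that $\tilde N>N^2$. If $\mu\geq1$, then $\tilde c\mu/\tilde N<\mu/N$, and the claim follows. If $\mu=0$, then $\tilde G\leq N-\tilde c$, and equality would force every ratio $b_i/v_i$ to be $\rho_+$ or $\rho_-$. The vectors $(b_i,v_i)$ would then lie on two rays. As they generate $\Z^2$, the primitive vectors on these rays would form a basis. The sums of the $(b_i,v_i)$'s on the two rays would be at most $N$ times these primitive vectors, and the determinant of the two sums is $\pm\tilde N$. This contradicts $\tilde N>N^2$ and proves the claim.

Since $(c,G)$ is forcing, we now have $\{\tilde c,\tilde G\}=\{c,G\}$ and $\lambda=1$. Any common divisor of $\tilde\beta$ and $\tilde c$ divides both $\tilde p=p'$ and $\tilde N=N'$, so $(\tilde\beta,\tilde c)$ is primitive. A sum of two or more nonzero integer vectors on one ray is not primitive, so $J$ consists of a single index, say $J=\{1\}$. Thus $\tilde c=v_1$ is an entry of $v$, and the definition of forcing gives $\tilde c=c$ and $\tilde G=G$. By \eqref{eq:det}, we also have $\beta=N^*\tilde p-p^*\tilde N\equiv\tilde\beta\pmod c$.

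Write $v=(c,w)$ and $\tilde v=(0,w')$. Then $w_i'\equiv\beta w_i\pmod c$. By \eqref{eq:slope}, we have $e_i\geq\mu w_i/N$ when $w_i>0$. When $w_i=0$, we have $w'_i\leq c\mu$ and so $e_i\geq-Q\mu/N'$. This gives (a) if $\mu=0$ and (b) if $1\leq\mu\leq N$.

It remains to check that $x'$ is standard with weight vector $w'$. Since $t$ maximizes $b\cdot t$ on $P_\eta$, we have $t_1=\alpha'+N\eta/c\in(\alpha',1-\alpha')$, and $t_i=\alpha'$ whenever $\tilde v_i>0$. The last $r-1$ coordinates of $x'$ are close to those of $x$, so they have norm greater than $\alpha'$. Choose integers $\nu_1,\nu_2$ with $\nu_1c+\nu_2\tilde\beta=1$. Then $\tilde v$ and $\nu_1v+\nu_2b$ form a basis of the lattice spanned by $v$ and $b$. The second vector has first entry $1$, and it vanishes wherever $v_i=b_i=0$. So on $T$ it expresses the first coordinate, and hence also $\phi$, in terms of the coordinates with $\tilde v_i>0$. The only other relation defining $T$ is $\tilde v$, and its entries sum to $N'$, as required.
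\end{proof}

In both cases of Lemma~\ref{lem:descent}, we have
\begin{equation}\label{eq:window}
-O(1/N')\leq e_i\leq\sigma+O(1/N').
\end{equation}
We record two further consequences, valid for large $\beta$.
\begin{enumerate}[(P1)]
\item If $\sigma<c$, then $w_i$ is determined by $w_i'$, the congruence $w_i'\equiv\beta w_i\pmod c$, and \eqref{eq:window}. Indeed, two solutions would be congruent modulo $c$ and differ by at most $\sigma$.
\item If some set of indices has $\sum w_i>0$ and $\sum e_i=O(1/N')$, then (b) fails, so (a) holds.
\end{enumerate}

\subsection{Models for the new value}
The next lemma is a partial converse to Lemma~\ref{lem:descent}.

\begin{lemma}\label{lem:model}
Let $U$ be a model for $\alpha$ with weight vector $(c,w)$, and let $\beta$ be sufficiently large. Let $w'$ be a primitive vector of positive integers with sum $N'$ such that $w_i'\equiv\beta w_i\pmod c$ and $e_i>0$ for all $i$. Then some subtorus of codimension $1$ in $U$ is a model for $\alpha'$ with weight vector $w'$.
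\end{lemma}

\begin{proof}
Put $v:=(c,w)$, and let $b$ be the integer vector with $\beta v-cb=(0,w')$, whose first entry is $\beta$. The $w_i'$'s are $2\times2$ minors of the matrix with rows $v,b$, and they have no common factor. So the equation $b\cdot t=0$ cuts out a subtorus $T$ of $U$.

We have $B=(\beta N-N')/c=-GN^*$, and the ratio $\rho_+=\beta/c$ is attained only at the first index. By \eqref{eq:interval} and \eqref{eq:det},
$$\max I_\eta=\frac{G(\beta-N^*p')}{N'}=-Gp^*\quad\text{and}\quad|I_\eta|=\max_i\frac{Gw_i'}{N'w_i}<1.$$
So there is exactly one $t\in P_\eta$ with $b\cdot t\in\Z$, namely the vertex with $t_i=\alpha'$ for all $i\neq1$. Let $x'$ be the corresponding point of $T$.

As $U$ is a model and $\eta$ is small, every point of $U$ whose coordinates all have norm at least $\alpha'$ comes from $P_\eta$, up to sign. Hence $\ML(T)=\alpha'$, and the only maximizers of $T$ are $\pm x'$. Since $\gcd(\beta,c)=1$, the last paragraph of the proof of Lemma~\ref{lem:descent} shows that $x'$ is standard with weight vector $w'$.
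\end{proof}

\subsection{Forcing pairs for the new value}
To repeat the step, we need a forcing pair for $\alpha'$.

\begin{lemma}\label{lem:prime}
Suppose that $(c,G)$ is forcing and that $c\geq2\sigma+6$. Fix $\varepsilon>0$, and let $\beta$ be sufficiently large. Then for every integer $c'\in[\varepsilon N',(1/2-\varepsilon)N']$, there is a prime $G'>N'/2$ such that $(c',G')$ is forcing for $\alpha'$ and $\sigma':=N'-c'-G'$ satisfies
$$0<\sigma'<\varepsilon N'\quad\text{and}\quad\gcd(\sigma',c')\leq\sqrt{N'}.$$
\end{lemma}

\begin{proof}
There is some $\delta=\delta(\varepsilon,G)>0$ such that $(N'-c'-\varepsilon N',N'-c')$ contains an interval $I$ of length $\delta N'$ with $(G/N')I\subseteq[j+\delta,j+1-\delta]$ for an integer $j$. Suppose that an entry $w_i'$ of a vector in $\cW(\alpha')$ lies in $I$. By \eqref{eq:window}, the corresponding entry $w_i$ of its parent lies in $\{j+1,\ldots,j+\sigma\}$.

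One of the numbers $(c-1)/2$, $c/2-1$, $c/2-2$ is an integer coprime to $c$, and its distance from $1$ modulo $c$ is at least $c/2-3\geq\sigma$. So the set $\{j+1,\ldots,j+\sigma\}$ misses some reduced residue class $u$ modulo $c$. Consequently, no integer in $I$ that is congruent to $\beta u$ modulo $c$ is an entry of a vector in $\cW(\alpha')$.

By the Prime Number Theorem in arithmetic progressions, for the fixed modulus $c$, the interval $I$ contains $\gg N'/\log N'$ primes $G'$ in this class. Since $c'$ has $(N')^{o(1)}$ divisors, at most $(N')^{1/2+o(1)}$ of these primes have $\gcd(\sigma',c')>\sqrt{N'}$. Choose any of the others.

Finally, suppose that $\tilde c+\tilde G<N'$ and $c'G'\mid\tilde c\tilde G$. Since $G'>N'/2$ is prime, one of $\tilde c,\tilde G$ equals $G'$. The other is a multiple of $c'$ that is less than $c'+\sigma'<2c'$, so it equals $c'$.
\end{proof}

\section{Eliminating rivals}\label{sec:iterate}

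We now iterate the results of Section~\ref{sec:next}. We follow a model in $\T^{m+1}$, and we gradually rule out the subtori of $\T^m$ that could imitate it. Fix integers $K\geq3$ and $m$.

Let $\{x\}\in[0,1)$ and $\langle x\rangle\in(0,1]$ denote the representatives of $x$ modulo $1$ in these intervals. Given positive integers $z_1,\ldots,z_K$, we say that a real number $\xi$ \emph{excludes} an integer $y$ if
$$\{\xi y\}>\langle\xi z_1\rangle+\cdots+\langle\xi z_K\rangle.$$
This inequality forces all of $\xi y,\xi z_1,\ldots,\xi z_K$ to be non-integers, so it persists when these numbers are perturbed slightly.

\begin{definition}
A \emph{state of depth $s\geq1$} consists of the following data, where $r:=m-s-K+2$.
\begin{enumerate}[(S1)]
\item A value $\alpha=p/N$ that is $r$-rigid in $\T^m$, and a model for $\alpha$ in $\T^{m+1}$ with weight vector
$$(u_1,\ldots,u_s,z_1,\ldots,z_K).$$
We require that $u_i<R:=z_1+\cdots+z_K$ for all $i\geq2$.
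\item A forcing pair $(c,G)$ with $c=u_1$, such that $G=c$ or $G$ is a prime greater than $N/2$. We require that $c\geq2\sigma+6$ and that $\sigma$ is smaller than every $u_i$ and every $z_i$.
\item Real numbers $\xi_1,\ldots,\xi_{s-1}$ such that every \emph{rival} has an entry excluded by some $\xi_j$. Here a rival is a vector $(y_1,\ldots,y_{K-1})$ with
$$(u_1,\ldots,u_s,y_1,\ldots,y_{K-1})\in\cW(\alpha).$$
If $s\geq2$, then we require that $\xi_1=\beta_0(N-G)/Q$ for some integer $\beta_0$ coprime to $Q$.
\end{enumerate}
\end{definition}

In particular, a state of depth $1$ has no rivals.

\begin{proposition}\label{prop:iterate}
If there is a state of some depth, then infinitely many values have a model of dimension $K-1$ in $\T^{m+1}$ but are not the maximum loneliness of any subtorus of dimension $K-2$ in $\T^m$.
\end{proposition}

\begin{proof}
We show that a state of depth $1$ gives the conclusion, and that a state of depth $s\geq2$ gives a state of depth $s-1$. If $s=1$, set $\beta_0:=1$ and $\xi_1:=(N-G)/Q$. In either case, take $\beta\equiv\beta_0\pmod Q$ large, so that
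\begin{equation}\label{eq:xi}
N'-G\beta\equiv Q\xi_1\pmod Q.
\end{equation}

\emph{Step 1: the new model.} Write the weight vector of the model as $(c,w)$. Let $i_0$ be the position in $w$ of $u_s$ if $s\geq2$, and the position of $z_K$ if $s=1$. For $i\neq i_0$, define
$$E_i:=Q\langle\xi_1w_i\rangle\in\{1,\ldots,Q\}\quad\text{and}\quad w_i':=(N'w_i-E_i)/G.$$
Define $w'_{i_0}$ so that $w'$ has sum $N'$. By \eqref{eq:xi}, each $w_i'$ with $i\neq i_0$ is an integer congruent to $\beta w_i$ modulo $c$. The same holds for $i_0$, since $N'\equiv\beta(N-c)\pmod c$. The excesses are $e_i=E_i/N'$ for $i\neq i_0$ and $e_{i_0}=\sigma-O(1/N')$, so they are positive. Moreover,
\begin{equation}\label{eq:ratios}
w_i'/N'\to w_i/G\quad(i\neq i_0)\qquad\text{and}\qquad w_{i_0}'/N'\to(w_{i_0}-\sigma)/G>0.
\end{equation}

We claim that $w'$ is primitive for infinitely many $\beta$. A prime $\ell$ dividing every $w_i'$ also divides $N'$ and the $E_i$'s, so it belongs to a fixed finite set. It does not divide $c$, because $(c,w)$ is primitive and $\gcd(\beta,c)=1$. It does not divide $N$ either, since then it would divide $QN^*$ and hence $G$, contrary to (S2).

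So let $\ell\nmid Nc$. Increasing $\beta$ by $Q$ increases $N'$ by $NcG$, and it increases $w_i'$ by $Ncw_i$ for each $i\neq i_0$. These increments are not all divisible by $\ell$. Indeed, if $\ell\mid G$, then $\ell=G>N/2$, so $\ell$ cannot divide two of the $w_i$'s. Thus at most one residue class of $(\beta-\beta_0)/Q$ modulo $\ell$ makes $w'$ divisible by $\ell$, and the claim follows from the Chinese Remainder Theorem.

From now on, we use only such $\beta$. By Lemmas~\ref{lem:descent} and~\ref{lem:model}, the value $\alpha'$ is $(r+1)$-rigid in $\T^m$ and has a model in $\T^{m+1}$ with weight vector
$$w'=(u_2',\ldots,u_s',z_1',\ldots,z_K').$$

\emph{Step 2: the new rivals.} Suppose that $(u_2',\ldots,u_s',y')\in\cW(\alpha')$. By (P1), its parent has the form $(u_1,\ldots,u_s,y)$, so $y$ is a rival of the given state.

If $s=1$, then there are no rivals, so $\cW(\alpha')$ is empty. This means that no subtorus of codimension $r+1$ in $\T^m$ has maximum loneliness $\alpha'$. Since $m-(r+1)=K-2$, and since distinct $\beta$'s give distinct values $\alpha'$, we are done.

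Now let $s\geq2$. The vectors $y$ and $z$ have the same sum $R>0$, and the vectors $y'$ and $z'$ have the same sum. So
$$\sum_i(N'y_i-Gy_i')=\sum_i(N'z_i-Gz_i')=Q\sum_i\langle\xi_1z_i\rangle.$$
By (P2), each term on the left is nonnegative. By \eqref{eq:xi} and the congruence $y_i'\equiv\beta y_i\pmod c$, the $i$-th term is congruent to $Q\xi_1y_i$ modulo $Q$, so it is at least $Q\{\xi_1y_i\}$. Hence $\xi_1$ excludes no entry of $y$. By (S3), some entry $y_i$ is excluded by some $\xi_j$ with $j\geq2$.

We have also shown that $Gy_i'/N'=y_i+O(1/N')$, and the same holds for the entries of $z'$. So if
\begin{equation}\label{eq:close}
|\xi'-G\xi_j/N'|\leq\delta/N',
\end{equation}
then $\xi'y_i'$ and the numbers $\xi'z_l'$ are within $\delta+O(1/N')$ of $\xi_jy_i$ and the numbers $\xi_jz_l$. There are only finitely many rivals $y$. We can therefore fix $\delta>0$ so that, for all large $\beta$, every $\xi'$ satisfying \eqref{eq:close} excludes $y_i'$ with respect to $z'$.

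\emph{Step 3: the new state.} By \eqref{eq:ratios} and (S1), each $u_i'/\sum_lz_l'$ tends to a limit in $(0,1)$. This gives (S1) for the new state. It also shows that $c':=u_2'$ has $c'/N'$ tending to a limit in $(0,1/2)$. So Lemma~\ref{lem:prime}, with $\varepsilon$ small compared to the limits in \eqref{eq:ratios}, provides a prime $G'$ satisfying (S2).

For (S3), we need one number satisfying \eqref{eq:close} for each $2\leq j\leq s-1$. If $s\geq3$, then the first of these must have the form $\beta_0'(N'-G')/(c'G')$ with $\beta_0'$ coprime to $c'G'$. The numbers of this form are exactly the reduced fractions with denominator
$$q:=\frac{c'G'}{\gcd(N'-G',c'G')}=\frac{c'G'}{\gcd(\sigma',c')}\gg(N')^{3/2}.$$
By inclusion--exclusion, the gaps between consecutive integers coprime to $q$ are at most $q^{o(1)}$. So the gaps between these fractions are $o(1/N')$, and one of them satisfies \eqref{eq:close} for $j=2$.
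\end{proof}

\section{Two starting states}\label{sec:start}

\subsection{Three weights against two}
Our first state has no rivals at all. The smallest case $s=1$, which leads to five runners, starts from a subtorus with the relation $(11,6,1,1,4)$.

\begin{proposition}\label{prop:A}
Let $K=3$, $s\geq1$, and $m=s+3$. Then there is a state of depth $s$.
\end{proposition}

\begin{proof}
Put $a:=6s+5$. Put $\kappa:=31$ if $s=1$, and $\kappa:=(a^2-4a-2)/3=12s^2+12s+1$ if $s\geq2$. Then
\begin{equation}\label{eq:kappa}
a^2/4<\kappa<a^2/3,\qquad\kappa\equiv1\pmod6,\qquad\gcd(6\kappa,a(2a+1))=1.
\end{equation}
(For the last assertion when $s\geq2$, note that $3\kappa\equiv-2\pmod a$ and $12\kappa\equiv1\pmod{2a+1}$.)

By Lemma~\ref{lem:first}, the value $\alpha:=a/(2a+1)$ is $1$-rigid in $\T^m$, and it has a model in $\T^{m+1}$ with weight vector
$$(a,\underbrace{6,\ldots,6}_{s},1,1,4).$$
The pair $(c,G)=(a,a)$ is forcing by the AM--GM inequality, and $\sigma=1$. With $p^*=-1$ and $N^*=-2$, we have $N'=(2a+1)\beta-2a^2$. By \eqref{eq:kappa}, there are arbitrarily large $\beta$ with
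$$(a+1)\beta\equiv\kappa\pmod{a^2}\quad\text{and}\quad N'\equiv0\pmod{6\kappa},$$
and these are coprime to $a$. The first congruence lets us write $N'=aL+\kappa$ with $L\equiv\beta\pmod a$. The second then gives
$$\kappa\mid L\quad\text{and}\quad L\equiv1\pmod6.$$

The number $N'-6L$ is divisible by $6\kappa$, and it is congruent to $-5L\equiv6sL$ modulo $a$. So we can write it as $u_1+\cdots+u_s$, where
$$u_i\equiv0\pmod{6\kappa},\qquad u_i\equiv6L\pmod a,\qquad u_i=(N'-6L)/s+O(1).$$
We apply Lemma~\ref{lem:model} with
$$w=(6,\ldots,6,1,1,4)\quad\text{and}\quad w'=(u_1,\ldots,u_s,L,L-a,4L+a).$$
The required congruences hold, and $w'$ is primitive because $\gcd(L,a)=1$. The first $s$ excesses tend to $1/s$. The last three are $\kappa/N'$, $(\kappa+a^2)/N'$, and $(4\kappa-a^2)/N'$, which are positive by \eqref{eq:kappa}. So $\alpha'$ has a model with weight vector $w'$, and it is $2$-rigid in $\T^m$ by Lemma~\ref{lem:descent}.

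Here $R=6L$ and $u_i/R\to1-1/(6s)$, so (S1) holds. Every entry of $w'/N'$ tends to a positive limit, and the first of these limits is less than $1/2$. So Lemma~\ref{lem:prime} gives (S2). For (S3), it suffices to show that there are no rivals.

Suppose that $(u_1,\ldots,u_s,y_1',y_2')\in\cW(\alpha')$, so that $y_1'+y_2'=6L$. By (P1), the parent is $(a,6,\ldots,6,y_1,y_2)$ with $y_1+y_2=6$. The last two excesses sum to $6\kappa/N'$, so by (P2) both are nonnegative. Since $y_i'\equiv Ly_i\pmod a$, we can write
$$y_1'=y_1L+ja\quad\text{and}\quad y_2'=y_2L-ja,$$
and by symmetry we may assume that $j\geq0$. Then
$$0\leq N'y_1-ay_1'=\kappa y_1-ja^2.$$
If $j\geq1$, then \eqref{eq:kappa} gives $y_1>3j$, so $j=1$ and $y_1\in\{4,5,6\}$. The case $y_1=6$ is impossible because it makes $y_2'$ negative. Three cases remain:
\begin{itemize}
\item If $j=0$, then $y_1'$ is divisible by $\kappa$.
\item If $j=1$ and $y_1=4$, then $y_1'=4L+a$ is divisible by $3$.
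\item If $j=1$ and $y_1=5$, then $y_1'=5L+a$ is divisible by $2$.
\end{itemize}
All of the $u_i$'s and $y_1'+y_2'$ are divisible by $6\kappa$. So in each case $(u_1,\ldots,u_s,y_1',y_2')$ is not primitive, a contradiction.
\end{proof}

\subsection{Many weights}
For general $K$, we choose the $z_i$'s so that merging any two of them creates a common factor. We then use the $\xi_j$'s to exclude every rival that does not come from merging.

\begin{lemma}\label{lem:subset}
Let $z_1,\ldots,z_K$ be positive integers with $z_{i+1}>4Kz_i^2$ for all $i<K$. Then there are $K$ real numbers such that every integer $y\in[0,z_1+\cdots+z_K]$ excluded by none of them is the sum of a subset of the $z_i$'s.
\end{lemma}

\begin{proof}
Put $Z_j:=z_1+\cdots+z_j$ and $Z_0:=0$, and note that $Z_{j-1}<z_j$. Fix $j$, and put $\theta:=1/(2Kz_j)$. For $i\geq j$ we have $\theta/z_i>2/z_{i+1}$. So every open interval of length $\theta/z_i$ contains an open interval of length $\theta/z_{i+1}$ on which $\langle\xi z_{i+1}\rangle<\theta$. Nesting such intervals, we find a number $\xi$ with
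$$1<\xi z_j<1+\theta\quad\text{and}\quad\langle\xi z_i\rangle<\theta\quad\text{for all }i\geq j.$$
Since $(K+1)\theta<1/z_j$, this number satisfies
$$\sum_i\langle\xi z_i\rangle<Z_{j-1}/z_j+(K+1)\theta<(Z_{j-1}+1)/z_j.$$

Suppose that $y$ is the sum of a subset of $z_{j+1},\ldots,z_K$ and an integer $h\in[0,Z_j]$. Let $h_0\in\{h,h-z_j\}$ be the remainder of $h$ modulo $z_j$. Modulo $1$, the number $\xi y$ exceeds $h_0/z_j$ by an amount between $0$ and $(K+1)\theta$, so $\{\xi y\}\geq h_0/z_j$. If $\xi$ does not exclude $y$, then $h_0\leq Z_{j-1}$. So $y$ is the sum of a subset of $z_j,\ldots,z_K$ and an integer in $[0,Z_{j-1}]$. Applying this for $j=K,K-1,\ldots,1$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:B}
Let $K\geq3$, $s\geq K+2$, and $m=s+K-1$. Then there is a state of depth $s$.
\end{proposition}

\begin{proof}
Choose distinct odd primes $\ell_{ij}$ for $1\leq i<j\leq K$, and let $M$ be their product. Choose $z_1>2sM^2$ and $z_{i+1}>4Kz_i^2$ such that, modulo each $\ell_{ij}$, we have
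$$z_i\equiv1,\qquad z_j\equiv-1,\qquad z_l\equiv0\quad(l\neq i,j).$$
Then $R=\sum_iz_i$ equals $MH$ for an integer $H>2sM$. Choose a prime $\ell\in(2H,4H)$, and put
$$c=G=u_1:=M\ell\quad\text{and}\quad N:=2c+M.$$
Since $s\geq5$, we have $2(s-1)\leq\ell+1-H\leq(s-1)(H-1)$. So we can write $N-c-R=M(\ell+1-H)$ as $u_2+\cdots+u_s$, where each $u_i$ is a multiple of $M$ with $M<u_i<R$.

A prime dividing every entry of $(u_1,\ldots,u_s,z_1,\ldots,z_K)$ would divide $N-2c=M$, but $\ell_{ij}\nmid z_i$. So this vector is primitive. As $N$ is odd, Lemma~\ref{lem:first} gives (S1) with $\alpha=(N-1)/(2N)$.

Suppose that $\tilde c+\tilde G<N$ and $c^2\mid\tilde c\tilde G$. Since $\ell^2>N$, both $\tilde c$ and $\tilde G$ are multiples of $\ell$. Their sum is less than $2c+\ell$, so it is at most $2c$, and the AM--GM inequality gives $\tilde c=\tilde G=c$. Thus $(c,G)$ is forcing. As $\sigma=M$, condition (S2) holds.

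Put $\xi_1:=(N-G)/Q$, let $\xi_2,\ldots,\xi_{K+1}$ be the numbers from Lemma~\ref{lem:subset}, and choose any further $\xi_j$'s arbitrarily. Suppose that a rival $(y_1,\ldots,y_{K-1})$ has no excluded entry. Then each entry is the sum of a subset of the $z_i$'s. The entries sum to $R$ and each $z_{i+1}$ exceeds $K(z_1+\cdots+z_i)$, so these $K-1$ subsets partition the $z_i$'s. Hence some two of them, say $z_i$ and $z_j$, lie in the same subset. But then $\ell_{ij}$ divides every entry of $(u_1,\ldots,u_s,y_1,\ldots,y_{K-1})$, a contradiction. This proves (S3).
\end{proof}

\section{Completing the counterexamples}\label{sec:together}

It remains to see that models give accumulation points. For $k=1$, the following lemma is also a consequence of the criterion of Jain and Kravitz for a relative spectrum to be infinite \cite{JK}.

\begin{lemma}\label{lem:acc}
If $\alpha$ has a model $U\subseteq\T^n$ of dimension $k+1\geq2$, then $1/2-\alpha\in\acc(\cS_k(n))$.
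\end{lemma}

\begin{proof}
Let $\pm x$ be the maximizers of $U$. Then $x\neq0$ and $Nx=0$, where $N$ is the denominator of $\alpha$. Choose a basis $\chi_1,\chi_2,\ldots$ of the character group of $U$ with $\chi_1(x)\neq0$. The kernels $T_j$ of the primitive characters $\chi_1+jN\chi_2$ are distinct $k$-dimensional subtori of $U$. They miss $\pm x$, so $\ML(T_j)<\alpha$. By Lemma~\ref{lem:limit}, some subsequence converges to a subtorus of $U$ that contains infinitely many $T_j$'s, and this subtorus must be $U$. Along this subsequence, $\ML(T_j)\to\alpha$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:higher}]
Put $K:=k+2$ and $m:=n-1$. If $k=1$ and $n\geq5$, then Proposition~\ref{prop:A} gives a state of depth $n-4$. If $k\geq1$ and $n\geq2k+6$, then Proposition~\ref{prop:B} gives a state of depth $n-K$.

In either case, Proposition~\ref{prop:iterate} gives infinitely many values $\alpha$ that have a $(k+1)$-dimensional model in $\T^n$ and satisfy $1/2-\alpha\notin\cS_k(n-1)$. Each of the numbers $1/2-\alpha$ lies in $\cS_{k+1}(n)$, and by Lemma~\ref{lem:acc} it also lies in $\acc(\cS_k(n))$.
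\end{proof}

\section{Stabilization in large dimension}\label{sec:stable}

For Theorem~\ref{thm:stable}, we use the zonotope description of the Lonely Runner Problem (see \cite{HM}, and \cite{YGKB} for codimension $2$). The subtori of codimension $r$ in $\T^n$ are exactly the sets
$$U=\Big\{x\in\T^n:\sum_ix_ig_i\equiv0\pmod{\Z^r}\Big\},$$
where $g_1,\ldots,g_n$ generate $\Z^r$. In these terms, $D(U)$ is the least $d$ such that
\begin{equation}\label{eq:zonotope}
\frac12\sum_ig_i+\sum_i[-d,d]\,g_i
\end{equation}
meets $\Z^r$.

We also need the flatness theorem for symmetric bodies, due to Banaszczyk \cite{ban}. It provides numbers $F(r)=O(r\log(r+1))$ with the following property. If $X\subseteq\R^r$ is a convex body with $X=-X$, and if $\max_{x,y\in X}a\cdot(x-y)>F(r)$ for every nonzero $a\in\Z^r$, then $X+\Z^r=\R^r$.

A \emph{regrouping} of a list of integer vectors $(g_i)$ is a list of integer vectors $(h_j)$ that generates the same group and has the form
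$$h_j=\sum_i\lambda_{ij}g_i,\quad\text{where the }\lambda_{ij}\geq0\text{ are real and }\sum_j\lambda_{ij}=1\text{ for each }i.$$
The second case in the proof below is a standard way of finding a unimodular simplex in a wide convex body; compare \cite{AHN}.

\begin{lemma}\label{lem:regroup}
Every finite list of integer vectors of rank at most $r$ has a regrouping with at most $f(r)$ terms, where $f(r)=O(r^4\log(r+1))$ for $r\geq1$.
\end{lemma}

\begin{proof}
We use induction on the rank, with $f(0)=1$. We may identify the group generated by the list with $\Z^r$. Put
$$g:=\sum_ig_i,\qquad X:=\sum_i[-1/2,1/2]\,g_i,\qquad\varepsilon:=\frac1{(r+1)(2r+1)}.$$

First suppose that $\sum_i|a\cdot g_i|\leq F(r)/\varepsilon$ for some nonzero $a\in\Z^r$. Then at most $F(r)/\varepsilon$ of the $g_i$'s have $a\cdot g_i\neq0$. We keep these vectors and regroup the others, which have rank less than $r$.

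Otherwise, the flatness theorem gives $\varepsilon X+\Z^r=\R^r$. Since $\R^r$ is connected, the integer vectors $y$ for which $\varepsilon X+y$ meets $\varepsilon X$ generate $\Z^r$. So $2\varepsilon X$ contains $r$ linearly independent integer vectors. The closed parallelepiped that they span contains a basis $b_1,\ldots,b_r$ of $\Z^r$, and each $b_j$ lies in $2r\varepsilon X$. Choose an integer vector $h_0\in g/(2r+2)+\varepsilon X$, and put $h_j:=h_0+b_j$ for $1\leq j\leq r$. Each of $h_0,\ldots,h_r$ lies in
$$\frac{g}{2r+2}+\frac{X}{r+1}=\sum_i\Big[0,\frac1{r+1}\Big]g_i.$$
These vectors generate $\Z^r$, so together with $g-h_0-\cdots-h_r$ they form a regrouping.

We can therefore take $f(r)=\max\{r+2,\ f(r-1)+\lfloor F(r)/\varepsilon\rfloor\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By \eqref{eq:tower}, it suffices to show that $\cS_k(r+k)\subseteq\cS_{f(r)}(r+f(r))$ for every $k$. Let $U$ be a proper subtorus of codimension $r$, given by $g_1,\ldots,g_n$, and put $d:=D(U)$. For some $y\in\Z^r$, the polytope
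$$\Big\{\tau\in[-d,d]^n:\sum_i(1/2+\tau_i)g_i=y\Big\}$$
is nonempty. At one of its vertices, all but at most $r$ of the coordinates $\tau_i$ equal $\pm d$. After permuting and negating coordinates of $\T^n$, we may assume that $\tau_i=d$ for all $i>r$.

Replace $g_{r+1},\ldots,g_n$ by a regrouping with exactly $f(r)$ terms, adding zero vectors if necessary. The new list generates $\Z^r$, so it defines a subtorus $U'$ of dimension $f(r)$ and codimension $r$. For each radius, the new zonotope \eqref{eq:zonotope} has the same center as the old one and is contained in it, so $D(U')\geq d$. At radius $d$ it still contains $y$, because the regrouping preserves the sum $g_{r+1}+\cdots+g_n$. Hence $D(U')=d$.
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

\begin{enumerate}
\item The last inclusion in \eqref{eq:chain} is strict for every $n\geq4$. For $n=4$, this is shown in \cite{YGKB}. For $r:=n-2\geq3$, we can argue as follows. Take $q=8$ if $r=3$, and take $q=3\cdot2^j$ if $j\geq2$ and $2^{j-1}+2\leq r\leq2^j+1$. Then $q\geq2r+2$. We can choose $r$ nonzero residues $v_i$ modulo $q$ that include every unit up to sign, as well as $q/\ell$ for each prime $\ell\mid q$. The point $(v_1/q,\ldots,v_r/q)$ generates a finite group with maximum loneliness $1/q$, and multiplying this group by $\T^2$ shows that $1/2-1/q\in\cS_2^*(n)$.

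On the other hand, any $r+1$ speeds have maximum loneliness greater than $1/(2r+2)$. Indeed, the sets of times at which each runner is within $1/(2r+2)$ of the origin have total measure $1$ and overlap near time $0$. Since $\max\cS_2(n)=\max\cS(n-1)$ by \cite[Lemma 3.3]{GK}, we conclude that $1/2-1/q\notin\cS_2(n)$.

\item This leaves only the middle inclusion in \eqref{eq:chain}, which we have not been able to decide. Is $\acc(\cS(n))=\cS_2(n)$ for $n\geq5$? By the criterion in \cite{JK}, an exceptional value could come only from subtori whose sets of maximizers contain non-parallel line segments.

\item Let $k_0(r)$ be the least $k$ from which the sequence \eqref{eq:tower} is constant. We have $k_0(1)=k_0(2)=1$ by \cite{GK,YGKB}, and our results give
$$\max\{2,r-4\}\leq k_0(r)\leq O(r^4\log r)\quad\text{for }r\geq3.$$
We do not know the true order of growth, or whether $k_0(3)=2$.

\item Our counterexamples are produced by a compactness argument, and we have not computed one explicitly. For $n=5$, they have maximum loneliness just below $11/23$. It would be interesting to know whether Conjecture~\ref{conj} also fails in the range $\ML<1/(n-1)$, which is the range most relevant to the Lonely Runner Conjecture.
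\end{enumerate}

\end{document}
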